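\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{On the Elek--Tardos theorem for quasi-transitive amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf AMS Subject Classification:} 31C20, 05C63

\noindent{\bf Keywords:} harmonic Dirichlet functions, amenability, rough
isometries

\noindent{\bf Abstract.} Elek and Tardos showed that every harmonic Dirichlet
function on a quasi-transitive (roughly transitive) amenable graph is constant.
We give a short proof using only finite-dimensional linear algebra and the
Cauchy--Schwarz inequality.

\section{Introduction}

Throughout, $G=(V,E)$ is a connected simple graph whose degrees are bounded. We
write $\delta$ for the graph distance, $B(x,r)$ for the closed ball of radius
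$r$ about $x$, and $\beta(r)$ for the largest size of such a ball. Each edge is
given a fixed orientation. Scalar products and norms are those of $l_2$.

The {\it differential} of $u:V\to\R$ is the function on $E$ with
$du(e)=u(y)-u(x)$ for $e=(x,y)$. If $\|du\|<\infty$, then $u$ is a {\it
Dirichlet function}; these functions form the space $D(G)$. A function is {\it
harmonic} if its value at each vertex is the mean of its values at the
neighbors. For harmonic $h\in D(G)$ and any $w\in l_2(V)$, summation by parts
gives
\begin{equation}\label{green}
\langle dh,dw\rangle=\sum_{x\in V}w(x)\sum_{y\sim x}\bigl(h(x)-h(y)\bigr)=0.
\end{equation}
The double sum converges absolutely by Cauchy--Schwarz and the degree bound.

We use the terminology of \cite{et}. A map $f:V\to V$ is a {\it
quasi-isomorphism of distortion $k$} if every vertex is at distance less than
$k$ from $f(V)$ and
\begin{equation}\label{qi}
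\frac1k\,\delta(x,y)-1<\delta(f(x),f(y))\le k\,\delta(x,y)\qquad(x,y\in V).
\end{equation}
The graph is {\it quasi-transitive} if there is a $k$ such that any vertex can
be sent to any vertex by a quasi-isomorphism of distortion $k$. Such graphs are
now usually called {\it roughly transitive}, see \cite{ct}. For $F\subseteq V$
let $\sigma(F)$ consist of the vertices of $F$ adjacent to $V\setminus F$. The
graph is {\it amenable} if there are finite nonempty sets $F$ with
$|\sigma(F)|/|F|$ arbitrarily small.

That harmonic Dirichlet functions are constant was shown for Cayley graphs of
amenable groups by Cheeger and Gromov \cite{cg}, and for amenable
vertex-transitive graphs by Medolla and Soardi \cite{ms}; see \cite{blps} for a
proof by spanning forests. Elek and Tardos \cite[Theorem 9]{et} settled the
quasi-transitive case. Their proof, the only one we know in this generality,
splits $l_2(E)$ into three closed subspaces and bounds a normalized dimension
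of the harmonic one from above and from below. The lower bound is the harder
half. Quasi-isomorphisms do not preserve harmonicity, so a transported function
has to be projected to the harmonic functions. One must then show that this
projection is not constant and that, uniformly over the maps, a definite share
of its energy stays in a prescribed region of bounded size
\cite[Lemmas 7 and 8]{et}.

The purpose of this note is to prove the same theorem without the decomposition
and without the lower bound. We move a harmonic function $h$ to a suitable
place, make it almost constant on a large ball there by changing finitely many
values, and move it back. The result differs from $h$ by an $l_2$ function, and
(\ref{green}) forces $dh=0$ in the limit. No other harmonic function on $G$ is
constructed, and the only projection is finite-dimensional.

The ingredients have precedents. The count in Lemma \ref{flat} is a
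finite-dimensional form of the trace argument of \cite{cg}, which also
underlies \cite[Lemma 3]{et}. Lemma \ref{move} collects standard estimates,
compare Soardi \cite{s} and \cite[Lemmas 5 and 6]{et}. Pairing with a bounded
sequence that tends to zero pointwise is a known device in $l_p$-cohomology,
see Gournay \cite[discussion after Theorem C]{g}. Everything we need is proved
below.

\section{The result}

We first show that an amenable graph has large balls on which all Dirichlet
functions can be flattened.

\begin{lemma}\label{flat}
Let $G$ be amenable and let $n$ be a positive integer. There is a vertex $x$
with the following property. Every $u\in D(G)$ agrees outside a finite set with
a function $v$ such that $\|dv\|\le\|du\|$ and $|dv(e)|\le\|du\|/n$ for all
edges $e$ inside $B(x,n)$.
\end{lemma}

\begin{proof}
Take a finite set $F$ with $|F|>(2n^2+1)\beta(n)|\sigma(F)|$. Let $E_F$ be the
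set of edges with both ends in $F$, and let $d_Fu$ be the restriction of $du$
to $E_F$. In the Euclidean space $\R^{E_F}$ consider the subspaces
$$W=\{d_Fu\mid u:V\to\R\},\qquad
W_0=\{d_F\varphi\mid\varphi=0\mbox{ outside }F\setminus\sigma(F)\},$$
and let $P$ be the orthogonal projection onto $W\cap W_0^\perp$. As $W$ is
spanned by $W_0$ and the vectors $d_F1_y$ with $y\in\sigma(F)$, we have
$$\sum_{e\in E_F}\|P1_e\|^2=\operatorname{tr}P=\dim W-\dim W_0\le|\sigma(F)|.$$
So at most $n^2|\sigma(F)|$ edges satisfy $\|P1_e\|>1/n$. Mark their endpoints,
and mark the vertices of $\sigma(F)$ too. By the choice of $F$, the balls of
radius $n$ about the marked vertices miss some $x\in F$. The ball $B(x,n)$
avoids $\sigma(F)$, hence lies in $F$, and all its edges satisfy
$\|P1_e\|\le1/n$.

Given $u\in D(G)$, write $d_Fu=Pd_Fu+d_F\varphi$ with $\varphi=0$ outside
$F\setminus\sigma(F)$, and put $v=u-\varphi$. Then $dv$ equals $Pd_Fu$ on $E_F$
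and equals $du$ on all other edges, so $\|dv\|\le\|du\|$. For $e$ inside
$B(x,n)$ we get $|dv(e)|=|\langle d_Fu,P1_e\rangle|\le\|du\|/n$.
\end{proof}

We have no control over the position of this ball. The next lemma lets us carry
a function to it and back.

\begin{lemma}\label{move}
For every graph $G$ and every $k>0$ there is a constant $c$ with the following
property. Each quasi-isomorphism $f:V\to V$ of distortion $k$ has finite fibers
and admits a map $g:V\to V$ such that for all $u\in D(G)$
$$\|d(u\circ f)\|\le c\|du\|,\qquad\|d(u\circ g)\|\le c\|du\|,\qquad
u\circ g\circ f-u\in l_2(V).$$
\end{lemma}

\begin{proof}
Put $r=2k(k+1)$. Summing over ordered pairs of vertices, we have
$$S:=\sum_{\delta(x,y)\le r}\bigl(u(x)-u(y)\bigr)^2\le r\beta(r)^2\|du\|^2.$$
To see this, apply Cauchy--Schwarz along one shortest path for each pair; an
edge lies on at most $\beta(r)^2$ of these paths.

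For each vertex $y$ choose $g(y)$ with $\delta(y,f(g(y)))<k$. By (\ref{qi}) and
this choice, every fiber of $f$ or $g$ lies in a ball of radius $k$. If $x$ and
$y$ are adjacent, then $\delta(f(x),f(y))\le r$. Also
$\delta(f(g(x)),f(g(y)))<2k+1$, so $\delta(g(x),g(y))<r$ by (\ref{qi}). Hence
both $\|d(u\circ f)\|^2$ and $\|d(u\circ g)\|^2$ are at most $\beta(k)^2S$, and
we can take $c=\sqrt r\,\beta(r)\beta(k)$.

Finally, $\delta(f(x),f(g(f(x))))<k$ for every $x$, so $\delta(x,g(f(x)))<r$ by
(\ref{qi}). Therefore $\|u\circ g\circ f-u\|^2\le S<\infty$.
\end{proof}

\begin{theorem}[Elek and Tardos]
If $G$ is quasi-transitive and amenable, then every harmonic $h\in D(G)$ is
constant.
\end{theorem}

\begin{proof}
Fix a vertex $o$. Let $k$ be as in the definition of quasi-transitivity and $c$
as in Lemma \ref{move}. For each $n$ take the vertex $x_n$ of Lemma \ref{flat},
a quasi-isomorphism $f_n$ of distortion $k$ with $f_n(o)=x_n$, and the
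corresponding map $g_n$ of Lemma \ref{move}. Lemma \ref{flat} turns
$u_n=h\circ g_n$ into a function $v_n$. Put $h_n=v_n\circ f_n$. The two lemmas
give $\|dh_n\|\le c^2\|dh\|$ and
$$h_n-h=(v_n-u_n)\circ f_n+(h\circ g_n\circ f_n-h)\in l_2(V),$$
since the first summand has finite support.

Next, $dh_n(e)\to0$ for every edge $e=(y,z)$. Indeed, $f_n(y)$ and $f_n(z)$ are
joined by a path of length at most $k$. Once $n\ge k\delta(o,y)+k$ this path
lies in $B(x_n,n)$, and then $|dh_n(e)|\le k\|du_n\|/n\le kc\|dh\|/n$.

By (\ref{green}) with $w=h_n-h$ and Cauchy--Schwarz, for any finite set
$A\subseteq E$ we have
$$\|dh\|^2=\langle dh,dh_n\rangle\le\sum_{e\in A}dh(e)\,dh_n(e)
+c^2\|dh\|\Bigl(\sum_{e\notin A}dh(e)^2\Bigr)^{1/2}.$$
Let $n\to\infty$, and then let $A$ exhaust $E$. We obtain $dh=0$, and as $G$ is
connected, $h$ is constant.
\end{proof}

\end{document}
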